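\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\claim}[2]{\smallskip\noindent(#1) \ {\it #2}\par\smallskip}
\begin{document}

\title{\bf Recognizing Box-Perfect Graphs is co-NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is box-perfect if its clique and nonnegativity inequalities form a box-totally dual integral system. Cameron and Edmonds asked in 1982 for a characterization of these graphs. We prove that recognizing them is co-NP-complete, so they have no good characterization unless NP${}={}$co-NP. This holds even for perfect graphs that become bipartite when two vertices are deleted, whereas every perfect graph that becomes bipartite when one vertex is deleted is box-perfect. We also show that 1-joins preserve box-perfectness, which extends the theorem of Ding, Zang and Zhao on parity graphs. Finally, we verify their ESP conjecture for clique sums of bipartite and complete graphs, and in particular for chordal graphs.
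\end{abstract}

\section{Introduction}

A rational system $Ax\le b$ is {\it totally dual integral} (TDI) if the dual of $\max\{w^Tx:Ax\le b\}$ has an integral optimal solution whenever $w$ is integral and the optimum is finite. It is {\it box-TDI} if it is still TDI after arbitrary bounds $l\le x\le u$, rational or infinite, are added. Write $A_G$ for the clique-vertex incidence matrix of a graph $G$. By Lov\'asz \cite{L}, the system
\begin{equation}\label{eq:sys}
A_Gx\le\one,\qquad x\ge0
\end{equation}
is TDI exactly when $G$ is perfect, and this can be tested in polynomial time \cite{CCLSV}. Following Cameron and Edmonds \cite{cameron}, we say that $G$ is {\it box-perfect} if (\ref{eq:sys}) is box-TDI. Their problem of characterizing box-perfect graphs is the subject of this paper.

Box-perfectness has a graph-theoretic meaning. For an integer $q\ge1$, let $\alpha_q(G)$ be the largest size of a union of $q$ stable sets. Let $\bar\chi_q(G)$ be the minimum of $qk+|X|$ over all $k$ and $X$ such that $G-X$ can be covered by $k$ cliques. As in \cite{lovasz}, $G$ is {\it $q$-perfect} if $\alpha_q=\bar\chi_q$ for all its induced subgraphs, and {\it totally perfect} if it is $q$-perfect for every $q$. To {\it duplicate} a vertex is to add a twin of it, adjacent to it or not.

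\begin{theorem}[Cameron \cite{cameron1}]\label{thm:cameron}
$G$ is box-perfect if and only if all graphs that arise from $G$ by a sequence of duplications are totally perfect. In particular, box-perfectness is inherited by induced subgraphs.
\end{theorem}

Ding, Zang and Zhao \cite{DZZ} gave a combinatorial sufficient condition. For a multiset $\Lambda$ of cliques, let $d_\Lambda(v)$ count the members containing $v$. An {\it equitable subpartition} of $\Lambda$ is a pair $(\Lambda_1,\Lambda_2)$ of multisets of cliques with
$$|\Lambda_1|+|\Lambda_2|\le|\Lambda|,\qquad d_{\Lambda_1}+d_{\Lambda_2}\ge d_\Lambda,\qquad d_{\Lambda_1},d_{\Lambda_2}\ge\lfloor d_\Lambda/2\rfloor .$$
A graph is {\it ESP} if every multiset of its cliques has one. It is enough to check this for sets of maximal cliques.

\begin{theorem}[Ding, Zang and Zhao \cite{DZZ}]\label{thm:dzz}
Parity graphs are ESP, and ESP graphs are box-perfect.
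\end{theorem}

The same paper characterizes the box-perfect graphs among split graphs, claw-free graphs and complements of line graphs. It also conjectures two general characterizations. One of them, by forbidden induced subgraphs, was refuted by Chervet, Grappe and Robert \cite{CGR}. The other is still open.

\begin{conjecture}[Ding, Zang and Zhao \cite{DZZ}]\label{conj}
Every box-perfect graph is ESP.
\end{conjecture}

More recently, Chervet and Grappe \cite{CG} determined when a graph and its complement are both box-perfect, and Lancini and Pisanu \cite{LP} showed that the analogue of Conjecture \ref{conj} fails for general polyhedra. Recognizing box-TDI systems \cite{DFZ} and box-TDI polyhedra \cite{hard} is known to be hard. These results do not cover the special system (\ref{eq:sys}), for which, as far as we know, only the following was available.

\begin{theorem}[Cook \cite{cook}]\label{thm:cook}
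Deciding whether a graph is box-perfect is a problem in co-NP.
\end{theorem}

Our main result is that Cook's theorem is best possible.

\begin{theorem}\label{thm:main}
Deciding whether a graph is box-perfect is co-NP-complete. This remains true for perfect graphs that have exactly four triangles and can be made bipartite by deleting two vertices.
\end{theorem}

Hence, unless NP${}={}$co-NP, the problem of Cameron and Edmonds has no solution that certifies box-perfectness by short proofs, as a composition theorem with checkable operations would. Unless P${}={}$NP, the family of minimal non-box-perfect graphs cannot be detected in polynomial time. The reduction also shows that $q=1$ is the only tractable case of $q$-perfectness.

\begin{theorem}\label{thm:q}
For each fixed $q\ge2$, it is co-NP-hard to recognize $q$-perfect graphs. It is also co-NP-hard to recognize totally perfect graphs and ESP graphs.
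\end{theorem}

We prove these two theorems in Sections 3 and 4. The remaining sections contain positive results. In Section 5 we show that the number two in Theorem \ref{thm:main} cannot be lowered: a perfect graph that is one vertex away from being bipartite is always ESP. In Section 6 we show that box-perfectness and the ESP property are both preserved by 1-joins. Together these results give a class of box-perfect graphs that properly contains the parity graphs. In Section 7 we prove Conjecture \ref{conj} for clique sums of bipartite and complete graphs. This class contains our hard instances and all chordal graphs, and we deduce that a chordal graph is box-perfect exactly when it is totally unimodular. We have not been able to settle Conjecture \ref{conj} in general.

\section{ESP graphs}

This section collects the tools used later. We write $\one_X$ for the incidence vector of a set $X$ and $x(X)$ for $\sum_{v\in X}x(v)$. Cliques may be empty. For $d\in\mathbb Z_+^{V(G)}$, let $\alpha(d)$ be the maximum of $d(S)$ over all stable sets $S$. A {\it cover} of $d$ is a multiset $\Lambda$ of cliques with $d_\Lambda\ge d$.

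\begin{lemma}[Lov\'asz \cite{L}, Chv\'atal \cite{chvatal}]\label{lem:perfect}
If $G$ is perfect, then every $d\in\mathbb Z_+^{V(G)}$ has a cover of size $\alpha(d)$, and every solution of (\ref{eq:sys}) is a convex combination of incidence vectors of stable sets.
\end{lemma}

\begin{lemma}[Ding, Zang and Zhao \cite{DZZ}]\label{lem:dual}
$G$ is box-perfect if and only if
\begin{equation}\label{eq:dual}
\min\{y^T\one+z^Tu:\ y^TA_G+z^T\ge w^T,\ y,z\ge0\}
\end{equation}
has an integral optimal solution for every rational $u\ge0$ and every integral $w\ge0$.
\end{lemma}

The following three observations are immediate from the definition.
\begin{itemize}\itemsep0pt
\item[(E1)] If $\Lambda'$ covers $d_\Lambda$ and $|\Lambda'|\le|\Lambda|$, then every equitable subpartition of $\Lambda'$ is one of $\Lambda$.
\item[(E2)] By removing vertices from cliques, we may assume that an equitable subpartition satisfies $d_{\Lambda_1}+d_{\Lambda_2}=d_\Lambda$.
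\item[(E3)] Call a map from $\Lambda$ to $\{1,-1\}$ an {\it equitable signing} if, for every vertex $v$, the signs of the members containing $v$ add up to $0$ or $\pm1$. The two sign classes then form an equitable subpartition.
\end{itemize}

\begin{lemma}\label{lem:raise}
Let $\Lambda$ be a multiset of cliques of a perfect graph. Then $d_\Lambda$ has a cover $\Lambda'$ with $|\Lambda'|\le|\Lambda|$ such that every vertex lies in a stable set meeting all members of $\Lambda'$.
\end{lemma}

\noindent{\bf Proof.} Choose a maximal integral $d\ge d_\Lambda$ with $\alpha(d)=\alpha(d_\Lambda)$. Let $\Lambda'$ be a cover of $d$ of size $\alpha(d)\le|\Lambda|$. By maximality, every vertex lies in a stable set $S$ with $d(S)=\alpha(d)$. Since $|\Lambda'|=d(S)\le\sum_{K\in\Lambda'}|K\cap S|$, the set $S$ meets every member of $\Lambda'$. \qed

\begin{lemma}\label{lem:euler}
Let $M$ be a bipartite multigraph with color classes $L,R$. Let $Z\subseteq V(M)$ be such that every edge with exactly one end in $Z$ has that end in $L$. Then $E(M)$ has an equitable signing in which the signs of these edges add up to $0$ or $\pm1$.
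\end{lemma}

\noindent{\bf Proof.} Join a new vertex $z_1$ to the odd-degree vertices in $Z$, and a new vertex $z_2$ to the odd-degree vertices outside $Z$. If $z_1$ and $z_2$ now have odd degree, add the edge $z_1z_2$. Orient the resulting multigraph so that in-degree equals out-degree everywhere. Give an edge of $M$ the sign $1$ if it is directed from $L$ to $R$, and $-1$ otherwise. The signing is equitable because each vertex of $M$ is on at most one new edge. Equally many edges enter and leave $Z\cup\{z_1\}$, and at most one of them is new. The others have sign $1$ exactly when they leave $Z$. \qed

\section{A class of graphs with four triangles}

In this section we construct perfect graphs whose box-perfectness is decided by a disjoint paths problem. Let $B$ be a bipartite graph without isolated vertices, with color classes $L$ and $R$. Let $ab$ and $a'b'$ be disjoint edges of $B$ with $a,a'\in L$. We obtain $G$ from $B$ by adding four vertices $s,s_1,s_2,t$ and the edges needed to form the triangles
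$$T_0=\{a,b,s\},\qquad T_1=\{a,s,s_1\},\qquad T_2=\{b,s,s_2\},\qquad T_3=\{a',b',t\}.$$
Each of $s,s_1,s_2,t$ is simplicial when it is added, so $G$ is perfect. The graph $G-\{s,t\}$ is bipartite. The maximal cliques of $G$ are $T_0,\dots,T_3$ and the edges of $B$ other than $ab$ and $a'b'$.

A {\it linkage} is a pair $(P,Q)$ of vertex-disjoint paths of $B$, with $P$ from $a$ to $a'$ and $Q$ from $b$ to $b'$, such that no edge joins $V(P)\cap R$ to $V(Q)\cap L$. Edges between $V(P)\cap L$ and $V(Q)\cap R$ are allowed. A linkage gives a copy of the 3-sun in which two vertices have been stretched into paths. Stretched suns appear as obstructions in \cite{DZZ} and, through the unfolding operation, in \cite{CGR}.

\begin{theorem}\label{thm:link}
The following statements about $G$ are equivalent. \\
\indent (i) $G$ is ESP; \\
\indent (ii) $G$ is box-perfect; \\
\indent (iii) $B$ has no linkage.
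\end{theorem}

We divide the proof into two lemmas. For $q\ge2$, let $G_q$ be obtained from $G$ by replacing each of $s_1,s_2,t$ with a clique of $q-1$ copies, and every other vertex with a clique of $q$ copies. Thus $G_q$ arises from $G$ by duplications.

\begin{lemma}\label{lem:bad}
If $B$ has a linkage, then $G_q$ is not $q$-perfect.
\end{lemma}

\noindent{\bf Proof.} Let $(P,Q)$ be a linkage, and put
$$C=V(P)\cup V(Q)\cup\{s\},\qquad D=\{s_1,s_2,t\},\qquad \Lambda=E(P)\cup E(Q)\cup\{T_1,T_2,T_3\}.$$
Both paths have even length, so $|\Lambda|=|C|$ is odd. Moreover $d_\Lambda=2\cdot\one_C+\one_D$. Let $H$ be the subgraph of $G_q$ induced by the copies of the vertices in $C\cup D$, and let
$$\mu=\tfrac12\bigl(q|C|+3(q-1)\bigr).$$
As $\mu$ is not an integer, it suffices to prove $\alpha_q(H)\le\mu\le\bar\chi_q(H)$.

Let $Y$ be a union of $q$ stable sets of $H$, and let $n(v)$ be the number of copies of $v$ in $Y$. Then $n(K)\le q$ for each $K\in\Lambda$, and hence
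$$2|Y|=\sum_{K\in\Lambda}n(K)+n(D)\le q|C|+3(q-1)=2\mu .$$

For the second inequality, put $\varepsilon=1/(2q)$ and define
$$x(v)=\begin{cases}
\varepsilon&\text{if }v\in\{s\}\cup(V(P)\cap L)\cup(V(Q)\cap R),\\
1-\varepsilon&\text{if }v\in(V(P)\cap R)\cup(V(Q)\cap L),\\
1-2\varepsilon&\text{if }v\in D,\\
0&\text{otherwise.}\end{cases}$$
No edge of $B$ has both ends of value $1-\varepsilon$, because $(P,Q)$ is a linkage. Also $x(T_0)=3\varepsilon<1$, and $x(K)=1$ for all $K\in\Lambda$. So $x$ satisfies (\ref{eq:sys}) and $2x(C)+x(D)=|C|$, which gives $q\,x(C\cup D)=\mu$.

Spread the weight $q\,x(v)$ evenly over the copies of $v$. Each vertex of $H$ receives at most $1$, each clique of $H$ receives at most $q$, and the total is $\mu$. Therefore $\bar\chi_q(H)\ge\mu$. \qed

\begin{lemma}\label{lem:good}
If $G$ is not ESP, then $B$ has a linkage.
\end{lemma}

\noindent{\bf Proof.} Call a multiset of maximal cliques {\it critical} if it has no equitable subpartition and has minimum size subject to this. For such a multiset $\Lambda$, let $B_\Lambda$ be the spanning subgraph of $B$ formed by the edges in $\Lambda$, together with $a'b'$ if $T_3\in\Lambda$.

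\claim{1}{Every critical $\Lambda$ contains $T_1$ and $T_2$ but not $T_0$, and $B_\Lambda$ has a path from $a$ to $b$.}

No clique occurs twice in $\Lambda$. Otherwise we could remove two copies, take an equitable subpartition of the rest, and return one copy to each part. So each of $s_1,s_2,t$ lies in at most one member, and these vertices can be ignored when we look for an equitable signing. In particular, $T_3$ acts as the edge $a'b'$.

Suppose that (1) fails. There are four cases.
\begin{itemize}\itemsep0pt
\item At most one of $T_0,T_1,T_2$ is in $\Lambda$. If there is one, it acts as the edge $ab$ or as a pendant edge added to $B_\Lambda$.
\item $\Lambda$ contains $T_0$ and exactly one of $T_1,T_2$. We require these two triangles to have opposite signs. Together they contribute $0$ at $s$ and at one of $a,b$, so they act as a single pendant edge at the other.
\item $\Lambda$ contains all three. We give $T_0$ the sign $1$ and $T_1,T_2$ the sign $-1$. They contribute $0$ at $a$ and $b$, and $-1$ at $s$, so only $B_\Lambda$ remains to be signed.
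\item $\Lambda$ contains $T_1,T_2$ but not $T_0$, and $a,b$ lie in different components of $B_\Lambda$. The two triangles act as edges $as$ and $sb$, which create no cycle when added to $B_\Lambda$.
\end{itemize}
In each case we are left with the edges of a bipartite graph, and Lemma \ref{lem:euler} with $Z=\emptyset$ signs them equitably. This contradicts (E3) and proves (1).

Fix a critical $\Lambda$ and let $d=d_\Lambda$. By (1) we have $d\ge\one_{T_0}$.

\claim{2}{Some stable set $S$ avoids $T_0$ and meets every member of $\Lambda$.}

Suppose $\alpha(d-\one_{T_0})<|\Lambda|$. By Lemma \ref{lem:perfect}, $d$ then has a cover that consists of at most $|\Lambda|$ maximal cliques and includes $T_0$. By (E1) this cover is critical, contrary to (1). Hence some stable set $S$ satisfies $d(S)-|S\cap T_0|\ge|\Lambda|$. Since $d(S)=\sum_{K\in\Lambda}|K\cap S|\le|\Lambda|$, statement (2) follows.

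Let $Z=(L\setminus S)\cup(R\cap S)$. Then $a\in Z$ and $b\notin Z$. An edge of $B$ that belongs to $\Lambda$ has exactly one end in $S$, so it has both ends in $Z$ or neither. The path given by (1) must therefore leave $Z$ along $a'b'$, and this is its only edge with exactly one end in $Z$. As $a'$ and $b'$ are not both in $S$, we have $a'\in Z$ and $b'\notin Z$. Deleting $a'b'$ from the path leaves a path $P$ from $a$ to $a'$ inside $Z$ and a path $Q$ from $b$ to $b'$ outside $Z$. Both $V(P)\cap R$ and $V(Q)\cap L$ are contained in the stable set $S$, so $(P,Q)$ is a linkage. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:link}.} Theorem \ref{thm:dzz} gives (i) $\Rightarrow$ (ii). Theorem \ref{thm:cameron} and Lemma \ref{lem:bad} give (ii) $\Rightarrow$ (iii). Lemma \ref{lem:good} gives (iii) $\Rightarrow$ (i). \qed

\section{Complexity}

We now show that linkages are hard to find. Encoding a formula by two paths that constrain each other through chords goes back to Bienstock \cite{bienstock}. In our problem half of the possible chords are permitted, and we use these to keep each path on its own side.

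\begin{lemma}\label{lem:np}
Given $B$, $ab$ and $a'b'$, it is NP-hard to decide whether $B$ has a linkage.
\end{lemma}

\noindent{\bf Proof.} Satisfiability is NP-complete for formulas in conjunctive normal form in which each variable occurs at most three times \cite{tovey}. Take such a formula, with nonempty clauses numbered $1,\dots,m$. A {\it conflict} is a pair of occurrences of the same variable with opposite signs. The formula is satisfiable if and only if one occurrence can be chosen from each clause so that no two of them form a conflict.

Each variable gives at most two conflicts. List all conflicts as $c_1,\dots,c_k$, with those of the same variable next to each other. We may assume $k\ge1$. Let
$$L=\{a_0,\dots,a_m\}\cup\{(i,o):1\le i\le k,\ o\in c_i\},\qquad R=\{b_0,\dots,b_k\}\cup\{\text{all occurrences}\}.$$
The graph $B$ has the following edges:
\begin{itemize}\itemsep0pt
\item each occurrence in clause $j$ is joined to $a_{j-1}$ and $a_j$;
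\item each vertex $(i,o)$ is joined to $b_{i-1}$, $b_i$ and $o$;
\item each $a_j$ is joined to each $b_i$.
\end{itemize}
Put $a=a_0$, $a'=a_m$, $b=b_0$ and $b'=b_k$.

Suppose that a satisfying assignment is given. Choose a true occurrence $o_j$ in each clause $j$ and a false occurrence $o_i'$ in each conflict $c_i$. The paths
$$P=a_0\,o_1\,a_1\cdots o_m\,a_m,\qquad Q=b_0\,(1,o_1')\,b_1\cdots(k,o_k')\,b_k$$
form a linkage, because no vertex $(i,o_i')$ is adjacent to a true occurrence.

Conversely, let $(P,Q)$ be a linkage.

\claim{1}{If $P$ contains no $b_i$, then $P$ contains an occurrence from every clause, and $Q$ contains no $a_j$.}

Apart from $b_{i-1}$ and $b_i$, the vertex $(i,o)$ has only one neighbor, so it is not on $P$. Thus $P$ uses only occurrences and the vertices $a_j$. It must visit $a_0,\dots,a_m$ in this order, and (1) follows.

\claim{2}{If $Q$ contains no $a_j$, then for each $i\in\{1,\dots,k\}$ it contains a vertex $(i,o)$, and $P$ contains no $b_i$.}

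Consider the vertices of $V(Q)\cap L$ in their order along $Q$. They all have the form $(i,o)$, the first with $i=1$ and the last with $i=k$. Two successive ones have a common neighbor, so by our ordering of the conflicts their first coordinates differ by at most one. Hence every value of $i$ appears. Consequently each $b_i$ has a neighbor in $V(Q)\cap L$ and cannot lie on $P$. This proves (2).

Since every $b_i$ is adjacent to every $a_j$, the definition of a linkage shows that the hypothesis of (1) or of (2) holds. Each of the two hypotheses implies the other, so both conclusions hold. If $(i,o)$ is on $Q$, then $o$ is not on $P$. Thus $P$ contains an occurrence from every clause and contains no conflict, and the formula is satisfiable. \qed

\bigskip
\noindent{\bf Proof of Theorems \ref{thm:main} and \ref{thm:q}.} By Theorem \ref{thm:link} and Lemma \ref{lem:np}, it is co-NP-hard to decide whether a graph $G$ of Section 3 is box-perfect, or equivalently ESP. Membership of box-perfectness in co-NP is Theorem \ref{thm:cook}. Now fix $q\ge2$. If $B$ has no linkage, then $G_q$ is totally perfect by Theorems \ref{thm:link} and \ref{thm:cameron}. If $B$ has a linkage, then $G_q$ is not $q$-perfect by Lemma \ref{lem:bad}. \qed

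\bigskip
Lancini and Pisanu \cite{LP} call a cone {\it balanced} if each of its integral vectors is the sum of two integral vectors of the cone that differ by at most one in every coordinate. They conjecture that testing this property is co-NP-complete. Our construction proves the hardness part.

\begin{corollary}
It is co-NP-hard to decide whether the cone generated by given $\{0,\pm1\}$-vectors is balanced.
\end{corollary}

\noindent{\bf Proof.} In the graph $G$ of Section 3, the stable set $S=R\cup\{s_1\}$ meets every maximal clique. Let $\mathcal N$ be the cone of all $w$ for which $S$ is a stable set of maximum weight. By Lemma \ref{lem:perfect}, $\mathcal N$ is generated by the vectors $\one_K$ for the maximal cliques $K$ and the vectors $-\one_{\{v\}}$ for $v\notin S$. We show that $\mathcal N$ is balanced if and only if $G$ is ESP.

Let $\mathcal N$ be balanced and let $\Lambda$ be a set of maximal cliques. Then $d_\Lambda\in\mathcal N$ splits evenly into $d_1,d_2\in\mathcal N$, and $\alpha(d_1)+\alpha(d_2)=d_\Lambda(S)=|\Lambda|$. Minimum covers of $d_1$ and $d_2$ form an equitable subpartition of $\Lambda$.

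Conversely, let $G$ be ESP and let $w\in\mathcal N$ be integral. The negative entries of $w$ lie outside $S$, and its positive part $w^+$ belongs to $\mathcal N$. By Lemma \ref{lem:perfect} and (E2), $w^+$ splits evenly into $d_1,d_2$ with $\alpha(d_1)+\alpha(d_2)\le w^+(S)$, which forces $d_1,d_2\in\mathcal N$. It remains to divide the negative entries of $w$ evenly between $d_1$ and $d_2$. \qed

\section{Nearly bipartite graphs}

We call $G$ {\it nearly bipartite} if $G-v$ is bipartite for some vertex $v$. The next theorem shows that two deleted vertices are needed in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:apex}
Every perfect nearly bipartite graph is ESP, and hence box-perfect.
\end{theorem}

\noindent{\bf Proof.} Let $G-v$ have color classes $L$ and $R$, and let $\Lambda$ be a multiset of cliques of $G$. By Lemma \ref{lem:raise} and (E1), we may assume that some stable set $S$ containing $v$ meets all members of $\Lambda$.

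We represent each $K\in\Lambda$ by an edge $e_K$ of a bipartite multigraph. The set $K-v$ has at most one vertex in each of $L$ and $R$. If it has none in one of these classes, we add to that class a new vertex, used only for $K$. This determines the two ends of $e_K$. New vertices are not in $S$.

With the enlarged classes, let $Z=(L\setminus S)\cup(R\cap S)$. If $v\notin K$, then exactly one end of $e_K$ is in $S$, so $e_K$ has both ends in $Z$ or neither. If $v\in K$, then no end of $e_K$ is in $S$, so $e_K$ has exactly one end in $Z$, and that end is in $L$. The signing given by Lemma \ref{lem:euler} is therefore equitable at $v$ as well as at all other vertices of $G$. Now apply (E3). \qed

\section{1-joins}

For $i=1,2$, let $m_i$ be a non-isolated vertex of a graph $G_i$. The {\it 1-join} of $G_1$ and $G_2$ \cite{cunningham} is obtained from the disjoint union of $G_1-m_1$ and $G_2-m_2$ by joining every neighbor of $m_1$ to every neighbor of $m_2$. It contains both $G_1$ and $G_2$ as induced subgraphs, up to isomorphism. The duplications, bipartite extensions and simplicial sums treated in \cite{DZZ} are special cases of this operation, and the proof of (i) below extends the arguments given there.

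\begin{theorem}\label{thm:join}
Let $G$ be a 1-join of $G_1$ and $G_2$. \\
\indent (i) $G$ is ESP if and only if $G_1$ and $G_2$ are. \\
\indent (ii) $G$ is box-perfect if and only if $G_1$ and $G_2$ are.
\end{theorem}

\noindent{\bf Proof.} Both properties pass to induced subgraphs, so we need only prove the backward implications. Call a clique $K$ of $G$ {\it crossing} if it meets both $G_1-m_1$ and $G_2-m_2$. To {\it split} $K$ is to replace it with the two cliques $(K\cap V(G_i))\cup\{m_i\}$. Conversely, cliques $K_1\ni m_1$ of $G_1$ and $K_2\ni m_2$ of $G_2$ can be {\it glued} into the clique $(K_1-m_1)\cup(K_2-m_2)$ of $G$.

(i) Let $\Lambda$ be a multiset of cliques of $G$ with $\tau$ crossing members. Splitting them gives multisets $\Lambda^1,\Lambda^2$ of cliques of $G_1,G_2$ with $|\Lambda^1|+|\Lambda^2|=|\Lambda|+\tau$. By (E2), each $\Lambda^i$ has an equitable subpartition $(\Lambda^i_1,\Lambda^i_2)$ in which $m_i$ lies in exactly $\lceil\tau/2\rceil$ members of $\Lambda^i_1$ and exactly $\lfloor\tau/2\rfloor$ members of $\Lambda^i_2$. For $j=1,2$, take $\Lambda^1_j$ together with $\Lambda^2_j$ and glue these members in pairs. This saves $\tau$ cliques in all, so the result is an equitable subpartition of $\Lambda$.

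(ii) Fix a rational $u\ge0$ and an integral $w\ge0$ on $V(G)$, and let $\nu$ be the value of (\ref{eq:dual}). For real $\tau\ge0$, let $\varphi_i(\tau)$ be the value of (\ref{eq:dual}) for $G_i$ when $w(m_i)=\tau$ and $z(m_i)$ is required to be $0$. The function $\varphi_i$ is nondecreasing, convex and piecewise linear. For integral $\tau$ it is attained by an integral solution: apply Lemma \ref{lem:dual} with $u(m_i)=1$, and move $z(m_i)$ to the clique $\{m_i\}$.

\claim{1}{Every breakpoint $\tau_0>0$ of $\varphi_i$ is an integer.}

Choose a rational $\lambda$ strictly between the two slopes at $\tau_0$, and an integer $n>\tau_0$. Consider (\ref{eq:dual}) for $G_i$ with $w(m_i)=n$ and $u(m_i)=\lambda>0$. An optimal solution has $z(m_i)\le n$, and the best solution with $z(m_i)=n-\tau$ has value $\varphi_i(\tau)+\lambda(n-\tau)$. This expression is minimized only at $\tau=\tau_0$. Since there is an integral optimal solution, (1) follows.

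Take an optimal solution of (\ref{eq:dual}) for $G$, and let $\tau^*$ be the total $y$-value of the crossing cliques. Splitting these cliques shows that $\varphi_1(\tau^*)+\varphi_2(\tau^*)-\tau^*\le\nu$. By (1), the same inequality holds for some integer $\tau\in\{\lfloor\tau^*\rfloor,\lceil\tau^*\rceil\}$. Choose integral solutions attaining $\varphi_1(\tau)$ and $\varphi_2(\tau)$. After removing $m_i$ from surplus cliques, exactly $\tau$ cliques of the $i$th solution contain $m_i$. Gluing them in pairs gives an integral solution for $G$ of value at most $\nu$. By Lemma \ref{lem:dual}, $G$ is box-perfect. \qed

\begin{corollary}\label{cor:parity}
Every graph built by 1-joins from complete graphs and perfect nearly bipartite graphs is ESP, and hence box-perfect.
\end{corollary}

The connected parity graphs are those built by 1-joins from complete graphs and connected bipartite graphs \cite{uhry,CD}. Corollary \ref{cor:parity} therefore contains the theorem of \cite{DZZ} on parity graphs.

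\section{Clique sums of bipartite and complete graphs}

Let $\mathcal C$ be the class of graphs that can be built from the null graph by adding pieces one at a time. Each piece is a bipartite or complete graph, and it is glued to the current graph along a clique, possibly empty. These graphs are perfect. They include all chordal graphs and the graphs of Section 3.

\begin{theorem}\label{thm:sum}
A graph in $\mathcal C$ is box-perfect if and only if it is ESP.
\end{theorem}

We need two lemmas. In both, $G\in\mathcal C$ and $x$ is a rational solution of (\ref{eq:sys}) with all coordinates positive. A clique $K$ is {\it tight} if $x(K)=1$. Since $x$ is positive, tight cliques are maximal.

\begin{lemma}\label{lem:indep}
If $\sum_K\lambda_K\one_K=0$, where $K$ ranges over the tight cliques, then $\lambda_K=0$ whenever $|K|\ne2$.
\end{lemma}

\noindent{\bf Proof.} We use induction on the number of pieces. Let $G$ be obtained from $G'$ by gluing the piece $P$ along the clique $C$. Let $\mathcal P$ consist of the tight cliques that are not contained in $G'$ and have $\lambda_K\ne0$. A member of $\mathcal P$ cannot have a vertex that lies in no other maximal clique. So if $P$ is complete, then $\mathcal P=\emptyset$ and induction applies. If $P$ is bipartite, then $\mathcal P$ is a set of edges of $P$.

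In the latter case, the vector $g=\sum_{K\in\mathcal P}\lambda_K\one_K$ vanishes outside $C$. On each component of the graph formed by $\mathcal P$, the sums of $g$ over the two color classes of $P$ are equal. If $g=0$, induction applies again. Otherwise $C$ is an edge, its ends lie in the same component, and $g=\mu\one_C$ for some $\mu$. The ends of $C$ are then joined by an odd path of tight edges, so $C$ is tight. Add $\mu$ to $\lambda_C$, discard $\mathcal P$, and apply induction to $G'$. \qed

\begin{lemma}\label{lem:tu}
If $G$ is box-perfect, then the incidence matrix of the tight cliques is totally unimodular.
\end{lemma}

\noindent{\bf Proof.} Let $F$ be the spanning subgraph of $G$ formed by the tight cliques of size two, and let $\mathcal K$ be the set of the other tight cliques. By Lemma \ref{lem:perfect}, some stable set meets all tight cliques. Hence there is a map $\sigma:V(G)\to\{1,-1\}$ that takes opposite values at the ends of each edge of $F$.

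A {\it frame of order $r$} consists of distinct cliques $K_1,\dots,K_r\in\mathcal K$ and disjoint nonempty sets $X_1,\dots,X_r$, each of which induces a connected subgraph of $F$. Its matrix $N$ has entries $N_{ij}=\sigma(K_i\cap X_j)$. The frame is {\it bad} if $|\det N|\ge2$.

\claim{1}{Let $D$ be a square submatrix whose rows are $K_1,\dots,K_r\in\mathcal K$ and the edges of a spanning forest $F_0\subseteq F$, and whose columns form a set $W$. Suppose each component of $F_0$ has at most one vertex outside $W$. Then exactly $r$ components $X_1,\dots,X_r$ lie inside $W$, and $|\det D|=|\det N|$ for the resulting frame.}

Here $F_0$ may have isolated vertices. The number of components inside $W$ is $|W|-|E(F_0)|=r$. For each $j$, replace one column of $X_j$ by the sum over $v\in X_j$ of $\sigma(v)$ times column $v$. The new columns vanish on the rows of $F_0$ and form $N$ on the other rows. On the remaining columns, the rows of $F_0$ form the incidence matrix of a forest with one vertex removed from each component, which has determinant $\pm1$. This proves (1).

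Every nonsingular square submatrix is of the kind described in (1). Indeed, a cycle among its edge rows is even, so it would make the rows dependent, and so would a path between two vertices outside $W$. Thus, if the lemma fails, a bad frame exists. Choose one of minimum order $r$. All minors of $N$ of order less than $r$ are then $0$ or $\pm1$.

\claim{2}{No edge of $F$ joins two of the sets $X_j$.}

Suppose that an edge joins $X_1$ to $X_2$. Let $\Gamma$ be the matrix of cofactors of $N$. It is nonsingular, and its entries are $0$ or $\pm1$. Its first two columns contain a nonzero $2\times2$ minor, which by Jacobi's identity is a multiple of $\det N$. So this minor is $\pm2$, and one of its two rows, say row $i$, satisfies $|\Gamma_{i1}-\Gamma_{i2}|=2$. Now discard $K_i$ and replace $X_1,X_2$ by their union. The new frame has order $r-1$ and determinant $\pm(\Gamma_{i1}-\Gamma_{i2})$, so it is bad. This contradiction proves (2).

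Let $W=X_1\cup\dots\cup X_r$.

\claim{3}{There is a positive rational solution $x'$ of (\ref{eq:sys}) whose tight cliques are exactly $K_1,\dots,K_r$ and the edges of $F[W]$.}

Let $\xi_0$ be $0$ on $W$ and $-1$ elsewhere. It sums to zero on the edges of $F[W]$ and has negative sum on the other edges of $F$. By Lemma \ref{lem:indep}, there is a rational vector $\xi_1$ that sums to zero on every edge of $F$ and has any prescribed rational sums on the members of $\mathcal K$. Choose it so that $\xi=\xi_0+\xi_1$ sums to $0$ on $K_1,\dots,K_r$ and to $-1$ on the other members of $\mathcal K$. Then $x'=x+\delta\xi$ satisfies (3) for small rational $\delta>0$.

Choose a spanning tree in each $F[X_j]$. Let $D$ be the submatrix whose rows are the edges of these trees and $K_1,\dots,K_r$, and whose columns are $W$. By (1), $|\det D|\ge2$, so $D^{-1}$ has a non-integral row. Adding a large integral multiple of $\one$ to this row gives a positive non-integral vector $y$ such that $w^T=y^TD$ is integral. Extend $w$ by zeros outside $W$.

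Maximize $w$ over (\ref{eq:sys}), with both bounds on each coordinate $v\notin W$ set equal to $x'(v)$. The point $x'$ is optimal, since $y\ge0$ and all rows of $D$ are tight at $x'$. As $G$ is box-perfect, there is an integral optimal dual solution. By (3) and complementary slackness, it expresses the restriction of $w$ to $W$ as an integral combination of the restrictions of $K_1,\dots,K_r$ and the edges of $F[W]$. By (2), each of these edges lies inside some $X_j$, and so it is an alternating sum of tree edges. Hence the restriction of $w$ is an integral combination of the rows of $D$. But $D$ is nonsingular and $y$ is not integral, a contradiction. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:sum}.} By Theorem \ref{thm:dzz}, we need only show that a box-perfect graph $G\in\mathcal C$ is ESP. Let $\Lambda$ be a multiset of cliques. By Lemma \ref{lem:raise} and (E1), we may assume that every vertex lies in a stable set meeting all members of $\Lambda$. The average $x$ of the incidence vectors of these stable sets is positive, and all members of $\Lambda$ are tight for $x$. By Lemma \ref{lem:tu}, the incidence matrix of $\Lambda$ is totally unimodular. The theorem of Ghouila-Houri \cite[Theorem 19.3]{schrijver} now gives an equitable signing of $\Lambda$. \qed

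\bigskip
A graph is {\it totally unimodular} if the incidence matrix of its maximal cliques is. The following was proved in \cite{DZZ} for split graphs.

\begin{corollary}\label{cor:chordal}
A chordal graph is box-perfect if and only if it is totally unimodular. In particular, box-perfect chordal graphs can be recognized in polynomial time.
\end{corollary}

\noindent{\bf Proof.} Totally unimodular graphs are box-perfect \cite{cameron1}. For the converse, use a clique tree to order the maximal cliques as $K_1,\dots,K_p$ so that, for each $j>1$, the set $C_j=K_j\cap(K_1\cup\dots\cup K_{j-1})$ is contained in some $K_i$ with $i<j$. Then $C_j$ is a proper subset of both $K_i$ and $K_j$. We can therefore assign positive rational values to $K_1,K_2\setminus C_2,\dots,K_p\setminus C_p$ in turn so that every $K_j$ becomes tight. Now apply Lemma \ref{lem:tu}. Finally, $p\le|V(G)|$, and total unimodularity can be tested in polynomial time \cite{seymour}. \qed

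\bigskip
\noindent{\bf Remark.} By Theorem \ref{thm:join}, the graphs that satisfy Conjecture \ref{conj} are closed under 1-joins. The conjecture thus holds for every graph built by 1-joins from members of $\mathcal C$ and nearly bipartite graphs.

\end{document}
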